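\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\DSDiff}{\mathrm{DSDiff}}
\newcommand{\VS}{\mathrm{VS}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\title{Shortest paths on the vortex sheet groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Izosimov and Khesin showed that incompressible flows with a vortex sheet are the geodesics of an $L^2$-metric on a groupoid of discontinuous volume-preserving diffeomorphisms. We determine, on every closed oriented Riemannian manifold, which of these geodesics are locally shortest. On a surface all of them are, for a topological reason. In dimensions three and higher a geodesic is locally shortest exactly when the normal derivative of the pressure nowhere jumps upward across the sheet; otherwise it can be shortened on arbitrarily small time intervals. The same alternative holds on the space of vortex sheets. On surfaces we also obtain a gap, at arbitrarily small times, between the least action on the groupoid and the least action among Brenier's generalized flows.
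\end{abstract}

\tableofcontents

\section{Introduction}

A vortex sheet is a moving hypersurface along which two parts of an ideal fluid slide past each other. Arnold \cite{Arn} identified smooth ideal flows with geodesics on the group of volume-preserving diffeomorphisms. Izosimov and Khesin \cite{IK} extended this to flows with a sheet by passing from the group to a groupoid.

In both theorems a geodesic is a critical point of the action. The metrics are weak, so the Gauss lemma does not imply that a short geodesic segment is a shortest path. For smooth flows Brenier \cite{Br89} proved that it is, using an upper bound on the Hessian of the pressure. Across a vortex sheet the pressure is only Lipschitz, and the singular part of its Hessian can have either sign. In this paper we settle the question of local minimality for vortex sheets. The answer depends on the dimension.

\subsection{Least action for vortex sheets}

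Let $M$ be a closed connected oriented Riemannian manifold of dimension $n\ge2$, with volume form $\mu$. Let $\Gamma_t$ be a closed hypersurface dividing $M$ into connected domains $D_t^\pm$, and let $\nu$ be its unit normal pointing into $D_t^+$. The equations of motion are
\begin{equation}\label{euler}
\begin{cases}
\partial_tu^\pm+\nabla_{u^\pm}u^\pm=-\nabla p^\pm,\quad \Div u^\pm=0&\text{in }D_t^\pm,\\
p^+=p^-,\quad (u^+,\nu)=(u^-,\nu)=\text{normal velocity of }\Gamma_t&\text{on }\Gamma_t.
\end{cases}
\end{equation}
All solutions are assumed smooth: $t$ ranges over a compact interval $I$, the sheet depends smoothly on $t$, and $u^\pm,p^\pm$ are smooth up to the sheet. The particle flow $\phi_t=(\phi_t^+,\phi_t^-)$ is a path in a source fiber of the groupoid $\DSDiff(M)$, which is recalled in Section \ref{sec:groupoid}.

\begin{theorem}[\cite{IK}]\label{thm:IK}
System \eqref{euler} is the geodesic equation of the right-invariant $L^2$-metric on the source fibers of $\DSDiff(M)$.
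\end{theorem}

Call a path \emph{locally shortest} if, for some $T_0>0$, each of its segments of duration at most $T_0$ has the least length among all piecewise smooth paths with the same endpoints. The competing paths need not be close to the given one. Our first result strengthens Theorem \ref{thm:IK} on surfaces, with no additional hypothesis.

\begin{theorem}[= Theorem \ref{thm:2d}]\label{intro:2d}
Let $n=2$. A smooth path of constant speed in a source fiber of $\DSDiff(M)$ is locally shortest if and only if its velocity solves \eqref{euler}. On short time intervals such a path is the unique minimizer of the action.
\end{theorem}

In higher dimensions the answer is governed by the \emph{kink of the pressure},
\[
\sigma:=\partial_\nu p^--\partial_\nu p^+\qquad\text{on }\Gamma_t .
\]
It can be read off from the velocity: $\sigma=(\nabla_{u^+-u^-}(u^++u^-),\nu)$, see Lemma \ref{lem:kink}.

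\begin{theorem}[= Theorem \ref{thm:3d}]\label{intro:3d}
Let $n\ge3$. The flow of a solution of \eqref{euler} is locally shortest if and only if $\sigma\ge0$ everywhere. If $\sigma<0$ at some point of $\Gamma_{t_*}$, then no segment whose time interval contains $t_*$ is shortest, even among paths uniformly close to it.
\end{theorem}

Solutions with $u^\pm=\nabla f^\pm$ are called \emph{pure}. Their sheets are the geodesics of the induced metric on the space $\VS(M)$ of vortex sheets \cite{Lo,IK}. In $\VS(M)$ only the initial and final sheets are prescribed, so there are more competitors. The answer is nevertheless the same.

\begin{theorem}[= Theorem \ref{thm:base}]\label{intro:base}
For $n=2$ every geodesic of $\VS(M)$ is locally shortest. For $n\ge3$ a geodesic is locally shortest if and only if $\sigma\ge0$. If $n\geq 3$ and $\Ric\ge0$, then a geodesic segment can be shortest only if its fluid velocity is at all times a parallel vector field on $M$.
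\end{theorem}

Finally, one may enlarge the class of competitors to the generalized flows of \cite{Br89}, in which particles can split and cross. Then dimension two is no longer special.

\begin{theorem}[= Theorem \ref{thm:gen}]\label{intro:gen}
For any $n\ge2$, the flow of a solution minimizes the action among generalized flows on all short time intervals if and only if $\sigma\ge0$. If $n=2$ and $\sigma<0$ at some point of $\Gamma_{t_*}$, then on every short interval containing $t_*$ the generalized least action is strictly smaller than the least action in $\DSDiff(M)$.
\end{theorem}

The mechanism is as follows. Where $\sigma<0$ the pressure has a valley along the sheet, and a particle lowers its action by dipping into the other phase. For $n\ge3$ one phase can enter the other in thin blades parallel to the slip velocity, and the other phase flows around them cheaply. For $n=2$ the two phases would have to pass each other on the wrong side, which a linking number forbids. This prohibition weakens where the slip velocity is small, but $\sigma$ is small there at the same rate.

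\subsection{Examples}

\begin{example}
On the round sphere $S^2$ let $D^+$ be a polar cap of radius $\theta_0<\pi/2$. Let the two phases rotate rigidly about the polar axis with angular velocities $\Omega^\pm$. This is a steady solution, with
\[
\sigma=\big((\Omega^+)^2-(\Omega^-)^2\big)\sin\theta_0\cos\theta_0 .
\]
Its flow is locally shortest for all $\Omega^\pm$. If $|\Omega^+|<|\Omega^-|$, the same motion regarded as a flow on $S^2\times S^1$ is not shortest on any time interval.
\end{example}

\begin{example}
The round sphere $S^n$, $n\ge2$, has no nonzero parallel vector fields. So all geodesics of $\VS(S^2)$ are locally shortest, while for $n\ge3$ no segment of a nonconstant geodesic of $\VS(S^n)$ is shortest. The flow of every nonzero pure solution on $S^2$ exhibits the gap of Theorem \ref{intro:gen}.
\end{example}

\subsection{Relation to earlier work}

The variational formulation of the interface problem, a formula for the jump of $\partial_\nu p$, and the curvature computation behind the Kelvin--Helmholtz instability appear in Shatah and Zeng \cite{SZ}. Loeschcke \cite{Lo} studied the geodesics and curvature of the sharp model and of its two-phase relaxation, for which see also \cite{DR,Br97}. Theorem \ref{thm:IK} has been extended to interpenetrating phases \cite{IK2}, and that extension to manifolds with boundary \cite{Gi}; these results again concern the geodesic equation. For smooth flows on flat tori, Drivas, Heslin and Misio{\l}ek \cite{DHM} recently developed Brenier's theorem into local geodesic convexity. Our comparison of actions in Section \ref{sec:compare}, and with it the sufficiency of $\sigma\ge0$, is an adaptation of Brenier's argument. The new parts are minimality on surfaces for either sign of $\sigma$, and the shortcuts inside the groupoid for $n\ge3$. We know of no earlier version of either.

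\begin{remark}
The closest analogue of Theorem \ref{intro:base} is due to Liu, Pego and Slep\v{c}ev \cite{LPS}. For a fluid surrounded by vacuum and allowed to break into droplets, they show that in every dimension $n\ge2$ only piecewise rigid translations minimize the action. The use of braided trajectories as an obstruction in dimension two, and the absence of such an obstruction for $n\ge3$, go back to Shnirelman \cite{Sh}; see \cite{ScZ} for recent work. Gap phenomena, and optimality conditions obtained by rerouting a small fraction of the mass, are studied by Ambrosio and Figalli \cite{AF}. Our shortcut reroutes a small fraction of mass as well, in layers like those of \cite{DR}, but it is an explicit path in the groupoid and uses no approximation theorem.
\end{remark}

\begin{remark}
We take the solution as given. The Cauchy problem for \eqref{euler} is ill-posed in Sobolev spaces; for local existence with analytic data in the flat case see \cite{SSBF}. As in \cite{IK}, the two phases have equal densities. The proof of Theorem \ref{intro:2d} uses this through Lemma \ref{lem:kink}.
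\end{remark}

\section{Paths in the vortex sheet groupoid}

\subsection{The groupoid and its action functional}\label{sec:groupoid}

Fix a cooriented hypersurface $\Gamma$ with connected sides $D^\pm$. The space $\VS(M)$ is its orbit under volume-preserving diffeomorphisms. By Moser's argument it contains every hypersurface obtained from $\Gamma$ by an isotopy that preserves the enclosed volume. The source fiber of $\DSDiff(M)$ over $\Gamma$ consists of pairs $\psi=(\psi^+,\psi^-)$ of volume-preserving diffeomorphisms from $\overline{D^\pm}$ onto the two sides of a hypersurface in $\VS(M)$. The maps $\psi^\pm$ need not agree on $\Gamma$. We call the points $a\in D^+\cup D^-$ \emph{labels}. In any formula involving $a$, the sign $\pm$ is that of the domain containing $a$.

The length and action of a path $\psi_t$, $t\in J$, are
\[
\int_J\|\dot\psi_t\|_{L^2}\,dt\qquad\text{and}\qquad \A(\psi):=\frac12\int_J\|\dot\psi_t\|^2_{L^2}\,dt .
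\]
The infimum of $2|J|\A$ over reparametrizations is the squared length. So a path of constant speed is shortest if and only if it minimizes $\A$. Flows of solutions have constant speed by conservation of energy.

We use three facts from \cite[Sections 5.2, 6.2, 7.2]{IK}.
\begin{enumerate}
\item[(F1)] The Eulerian velocity of a path is divergence-free on each side of its sheet and has continuous normal component. By Stokes' formula it is $L^2$-orthogonal to the gradient of any Lipschitz function.
\item[(F2)] A vector field which is smooth on each side of a sheet, up to the sheet, and is orthogonal to all smooth divergence-free fields equals $\nabla p^\pm$ on the two sides, with $p^+=p^-$ on the sheet.
\item[(F3)] The map from a source fiber to $\VS(M)$ is a Riemannian submersion. Its horizontal vectors are the velocities of the form $u^\pm=\nabla f^\pm$.
\end{enumerate}

From now on we fix a solution of \eqref{euler} on $I$. We take $\Gamma$ to be its initial sheet, so that its flow $\phi_t$ starts at the identity. Extend $u^\pm$ and $p^\pm$ smoothly to $I\times M$, and put $w:=u^+-u^-$. The letter $C$ and the symbol $O$ denote bounds depending only on $M$ and on these extended data.

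\subsection{The kink of the pressure}

Let $H_t$ be the flow of the extended field $u^-$, starting at the identity. It maps $\Gamma$ to $\Gamma_t$ and $D^\pm$ to $D_t^\pm$. The field $W_t:=H_t^*w$ is tangent to $\Gamma$.

\begin{lemma}\label{lem:kink}
On $\Gamma_t$ one has $\sigma=(\nabla_w(u^++u^-),\nu)$. Moreover, $|\sigma|\le C|w|$ on $\Gamma_t$ and $|\partial_tW|\le C|W|$ on $\Gamma$.
\end{lemma}

\begin{proof}
On the sheet $\nabla(p^+-p^-)=-\sigma\nu$. Subtracting the two Euler equations there gives $\partial_tw+\nabla_{u^-}w=\sigma\nu-\nabla_wu^+$. Hence on $\Gamma$
\[
\partial_tW=H_t^*\big(\partial_tw+[u^-,w]\big)=H_t^*\big(\sigma\nu-\nabla_w(u^++u^-)\big).
\]
The left-hand side is tangent to $\Gamma$, which gives the formula for $\sigma$. Both bounds follow.
\end{proof}

\subsection{Comparison of actions}\label{sec:compare}

Let $J=[t_0,t_1]\subset I$ and $T=t_1-t_0>0$.

\begin{definition}
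A \emph{comparison path} is a piecewise smooth path $\psi_t$, $t\in J$, in the source fiber over $\Gamma$ such that $\psi_{t_0}=\phi_{t_0}$ and $\psi_{t_1}(D^\pm)=D^\pm_{t_1}$. We associate with it the quantities
\begin{align*}
e(t,a)&:=\dot\psi_t(a)-u^\pm(t,\psi_t(a)),& E&:=\int_J\int_M|e|^2\,\mu\,dt,\\
c_t&:=\mathbf 1_{\psi_t(D^+)}-\mathbf 1_{D_t^+},& R&:=\int_J\int_Mc_t\,(p^+-p^-)\,\mu\,dt .
\end{align*}
\end{definition}

Thus $c_t$ is nonzero where a particle of one phase occupies the territory of the other. Embed $M$ isometrically in a Euclidean space and put $\eta:=\psi-\phi$. Then $|\dot\eta-e|\le C|\eta|$, and Gronwall's inequality gives
\begin{equation}\label{gronwall}
|\eta(t,a)|\le C\int_J|e(s,a)|\,ds,\qquad \int_J\int_M|\eta|^2\le CT^2E .
\end{equation}
In particular, $E=0$ only for $\psi=\phi$. If $c_t(\psi_t(a))\ne0$, then $\Gamma_t$ separates $\psi_t(a)$ from $\phi_t(a)$, so
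\begin{equation}\label{depth}
\dist(\psi_t(a),\Gamma_t)\le C|\eta(t,a)|.
\end{equation}

\begin{proposition}\label{prop:action}
Let $\psi$ be a comparison path.
\begin{enumerate}
\item If $\psi_{t_1}=\phi_{t_1}$, then $\A(\psi)-\A(\phi)=\frac12E+R+O(TE)$.
\item If the solution is pure, the extensions can be chosen, independently of $J$ and $\psi$, so that $\A(\psi)-\A(\phi)=\frac12E+R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\psi_t$ and $\phi_t$ preserve volume,
\begin{equation}\label{Rformula}
R=\int_J\int_M\big(p^\pm(t,\psi_t(a))-p^\pm(t,\phi_t(a))\big)\,\mu\,dt .
\end{equation}

1. In the ambient space $\ddot\phi$ is the sum of $-\nabla p^\pm$ and a bounded vector normal to $M$ at $\phi$. The normal component of $\eta$ is $O(|\eta|^2)$. By Taylor's formula, $-\ddot\phi\cdot\eta=p^\pm(\psi)-p^\pm(\phi)+O(|\eta|^2)$. As $\eta$ vanishes at both ends of $J$, integration by parts gives, for each label,
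\begin{equation}\label{pathwise}
\frac12\int_J\big(|\dot\psi|^2-|\dot\phi|^2\big)\,dt=\int_J\Big(\frac12|\dot\eta|^2+p^\pm(\psi)-p^\pm(\phi)+O(|\eta|^2)\Big)dt .
\end{equation}
Integrate over the labels. By \eqref{gronwall}, $\int_J\int_M|\dot\eta|^2=E+O(TE)$, and the claim follows.

2. Add functions of $t$ to the potentials so that $p^\pm=-\partial_tf^\pm-\frac12|\nabla f^\pm|^2$ in $D_t^\pm$. Extend $f^\pm$ smoothly, and define the extensions of $p^\pm$ and $u^\pm$ by this formula and by $u^\pm=\nabla f^\pm$. Then
\[
\tfrac12|\dot\psi|^2=\tfrac12|e|^2+\tfrac{d}{dt}f^\pm(t,\psi_t)+p^\pm(t,\psi_t).
\]
The same identity holds for $\phi$, with $e=0$. After integration the middle term depends only on the initial and final domains, which are the same for both paths. Now use \eqref{Rformula}.
\end{proof}

\begin{lemma}\label{lem:concave}
If $\sigma\ge0$ everywhere, then $R\ge-CT^2E$ for every comparison path.
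\end{lemma}

\begin{proof}
Near $\Gamma_t$ we have $p^+-p^-=-\sigma y+O(y^2)$, where $y$ is the signed distance to $\Gamma_t$, positive in $D_t^+$. Let $p$ be the pressure, equal to $p^\pm$ on $D_t^\pm$. If $\sigma\ge0$, then on all of $M$
\begin{equation}\label{concave}
p^\pm\ge p-C\dist(\,\cdot\,,D_t^\pm)^2 .
\end{equation}
Thus $c_t(p^+-p^-)\ge-C|c_t|\dist(\,\cdot\,,\Gamma_t)^2$. Apply \eqref{depth} and \eqref{gronwall}.
\end{proof}

\section{Shortest paths on surfaces}

In this section $n=2$ and $\psi$ is a comparison path. We show that $R$ is small compared with $E$, whatever the sign of $\sigma$.

We work in the moving frame, where the particles are at $X_t:=H_t^{-1}\circ\psi_t$. Both $X_{t_0}$ and $X_{t_1}$ map $D^\pm$ onto $D^\pm$, and
\begin{equation}\label{frame}
\dot X=W_t(X)+O(|e|)\ \text{ for labels in }D^+,\qquad \dot X=O(|e|)\ \text{ for labels in }D^- .
\end{equation}
On a collar $\{|y|<\delta\}$ of $\Gamma$ use the coordinates $(x,y)$, where $x$ is arclength on $\Gamma$ and $y$ is the signed distance, positive in $D^+$. Take $\delta$ less than a quarter of the length of each component of $\Gamma$, and so small that there are open discs $\Delta^\pm\subset D^\pm$ disjoint from the collar. In the collar,
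\[
W_t=b(t,x)\,\partial_x+O(|y|),\qquad |\partial_tb|\le C|b|,
\]
by Lemma \ref{lem:kink}.

Let $g(t,a)$ be the supremum of the averages of $|e(\cdot,a)|$ over the subintervals of $J$ that contain $t$. The Hardy--Littlewood maximal inequality and \eqref{gronwall} give
\begin{equation}\label{maximal}
\int_J\int_Mg^2\le CE,\qquad |\eta(t,a)|\le CTg(t,a).
\end{equation}
Also $|e|\le g$, except possibly at the finitely many times at which $\psi$ is not smooth.

\subsection{Linking of trajectories}

\begin{lemma}\label{lem:link}
Let $\Delta=\{|x-x_0|<\delta,\ |y|<\delta\}$. Suppose that $P,P'\in D^+$ and $Q,Q'\in D^-$ satisfy
\[
X_s(P),\,X_s(Q)\in\Delta,\qquad X_s(P')\in\Delta^+,\qquad X_s(Q')\in\Delta^-\qquad\text{for all }s\in J.
\]
Close up the plane curve $X_s(P)-X_s(Q)$, $s\in J$, by the segment joining its endpoints, which lie in the upper half-plane. Then its winding number $k$ about the origin is zero.
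\end{lemma}

\begin{proof}
During the time $[t_1,t_1+1]$ return the four points to their positions at time $t_0$. Move $P$ and $Q$ uniformly along segments, and move $P',Q'$ inside $\Delta^\pm$. During the return $P,P'$ stay in $D^+$ and $Q,Q'$ stay in $D^-$. The graphs of the four motions are disjoint closed curves $\gamma_P,\gamma_{P'},\gamma_Q,\gamma_{Q'}$ in the closed oriented $3$-manifold $N=M\times S^1$, where $S^1=\R/(T+1)\mathbb Z$.

The cycles $\alpha^+=\gamma_P-\gamma_{P'}$ and $\alpha^-=\gamma_Q-\gamma_{Q'}$ are null-homologous in $N$, because $\Delta$ and $\Delta^\pm$ are contractible. So they have a linking number. It does not change when one cycle is replaced by a cycle homologous to it in the complement of the other. We compute it in two ways.

First, deform the four motions inside their discs, keeping them disjoint, until $P'$, $Q'$ and $Q$ are at rest, with $Q$ at a point $q\in\Delta\cap D^-$. Then $\gamma_P$ is homologous in $(\Delta\setminus\{q\})\times S^1$ to the sum of a constant motion in $\Delta\cap D^+$ and $k$ times a small circle around $q$. The difference of two constant motions in $D^+$ bounds a cylinder in $D^+\times S^1$, which misses $\alpha^-$. Hence the linking number is $\pm k$.

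Second, return to the original cycles and join $P'$ to $P$ by an arc in $D^+$. Its images under $X_s$, $s\in J$, sweep out a $2$-chain. This chain misses $\alpha^-$, since $X_s(D^+)\cap X_s(D^-)=\varnothing$. So $\alpha^+$ is homologous, in the complement of $\alpha^-$, to a cycle in $D^+\times[t_1,t_1+1]$, and hence to a cycle $\kappa^+\subset D^+\times\{t_1+\frac13\}$. In the same way $\alpha^-$ is homologous, in the complement of $\kappa^+$, to a cycle in $D^-\times\{t_1+\frac23\}$. Since $\kappa^+$ bounds in $N$, projection to $M$ shows that it bounds in its own time slice. Hence the linking number is zero.
\end{proof}

\subsection{Ordering of the phases}

For $t\in(t_0,t_1)$ and $x_0\in\Gamma$ with $b(t,x_0)\ne0$, put
\begin{equation}\label{square}
\beta:=|b(t,x_0)|,\qquad \ell:=T\beta,\qquad S:=(x_0-\ell,x_0+\ell),\qquad B:=S\times(-\ell,\ell).
\end{equation}
For small $T$ the square $B$ lies in the collar, and $\beta/2\le|b(t,\cdot)|\le2\beta$ on $S$.

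\begin{lemma}\label{lem:order}
There are $\varepsilon,T_1>0$, independent of $J$, $\psi$, $t$ and $x_0$, with the following property. Assume that $T\le T_1$ and $\|g(t,\cdot)\|_{L^2}\le\varepsilon$. Let $P\in D^+$ and $Q\in D^-$ satisfy $g(t,P),g(t,Q)\le\varepsilon\beta$, and suppose that $X_t(P)$ and $X_t(Q)$ lie in $B$ and have the same $x$-coordinate. Then $X_t(P)$ has the larger $y$-coordinate.
\end{lemma}

\begin{proof}
Fix closed discs inside $\Delta^\pm$. The map $X_t$ distorts area by a bounded factor. So for small $\varepsilon$ there are labels $P',Q'$ with $g(t,\cdot)\le1$ whose positions at time $t$ lie in these two discs. By \eqref{frame} they move by at most $CT$ during $J$. For small $T_1$ they therefore stay in $\Delta^+$ and $\Delta^-$. Taking $s=t_0$ shows that $P'\in D^+$ and $Q'\in D^-$.

Put $z_0=(x_0,0)$. The bound $|\partial_tb|\le C|b|$ gives
\begin{equation}\label{Wclose}
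|W_s(z)-b(t,x_0)\partial_x|\le C|z-z_0|+CT\beta\qquad(z\in\Delta,\ s\in J).
\end{equation}
By \eqref{frame}, \eqref{Wclose} and Gronwall's inequality, $X_s(P)$ and $X_s(Q)$ stay within $C\ell$ of $z_0$ for all $s\in J$. In particular they stay in $\Delta$ if $T_1$ is small. Integrating \eqref{frame} from $t$ to $s$, we get
\[
x(X_s(P))-x(X_s(Q))=(s-t)\big(b(t,x_0)+O(T\beta+\varepsilon\beta)\big).
\]
For small $\varepsilon$ and $T_1$, the curve $X_s(P)-X_s(Q)$ thus meets the vertical axis only at $s=t$, where it passes from one side to the other. If it did so below the origin, the closed curve of Lemma \ref{lem:link} would have winding number $\pm1$.
\end{proof}

\subsection{The main estimate and minimality}

\begin{proposition}\label{prop:key}
There is $T_1>0$ such that $|R|\le CTE$ for every comparison path with $T\le T_1$.
\end{proposition}

\begin{proof}
Fix a time $t\in(t_0,t_1)$ at which $\psi$ is smooth. By \eqref{maximal} it suffices to prove that
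\begin{equation}\label{fixedtime}
\int_M|c_t|\,|p^+-p^-|\,\mu\le CT\,\|g(t,\cdot)\|_{L^2}^2 .
\end{equation}
Pull everything back by $H_t$. Write $c=c_t\circ H_t$ and $b=b(t,\cdot)$. In the collar write $H_t^*\mu=j\,dx\,dy$, where $C^{-1}\le j\le C$. Define
\[
G(z):=g\big(t,\psi_t^{-1}(H_tz)\big)+g\big(t,\phi_t^{-1}(H_tz)\big).
\]
Then $\|G\|_{L^2}\le C\|g(t,\cdot)\|_{L^2}$. By \eqref{depth} and \eqref{maximal},
\begin{equation}\label{cG}
|c|\dist(\,\cdot\,,\Gamma)\le CTG .
\end{equation}
Since $p^+-p^-$ vanishes on the sheet, the left-hand side of \eqref{fixedtime} is at most $CT\|G\|_{L^2}$. This proves \eqref{fixedtime} if $\|g(t,\cdot)\|_{L^2}>\varepsilon$. We may therefore assume that Lemma \ref{lem:order} applies.

\smallskip
\emph{Step 1: reduction to one square.} By Lemma \ref{lem:kink}, $|p^+-p^-|\le C(|b||y|+y^2)$ in the collar. Hence outside the region $\{|y|<\min(\delta,T|b(x)|/2)\}$ we have $|p^+-p^-|\le CT^{-1}\dist(\,\cdot\,,\Gamma)^2$. By \eqref{cG}, this part of $M$ contributes at most $CT\|G\|_{L^2}^2$.

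Inside that region $|p^+-p^-|\le C|b||y|$. Any compact subset of $\{b\ne0\}\subset\Gamma$ is covered by finitely many intervals $S$ of the form \eqref{square}, and a minimal such cover has multiplicity at most two. The corresponding squares $B$ cover the part of the region lying over this subset. By exhaustion, it remains to show for each square that
\begin{equation}\label{local}
\beta\int_B|c||y|\,dx\,dy\le CT\|G\|_B^2,\qquad\text{where }\|G\|_B:=\|G\|_{L^2(B)}.
\end{equation}

\emph{Step 2: use of the ordering.} Let $Z:=B\cap\{G>\varepsilon\beta\}$, and let $h(x)\le2\ell$ be the length of its vertical section over $x$. Chebyshev's inequality gives
\begin{equation}\label{bad}
\beta\ell\int_Sh\,dx\le\varepsilon^{-2}T\|G\|_B^2 .
\end{equation}
Let $\Theta(r):=1-|r|/\ell$ for $|r|\le\ell$, and put
\[
m(x):=\int_{-\ell}^\ell c(x,y)\,\Theta(y)\,j(x,y)\,dy .
\]
By Lemma \ref{lem:order}, for almost every $x\in S$ there is $\xi\in[-\ell,\ell]$ such that $c=\mathbf 1_{y>\xi}-\mathbf 1_{y>0}$ almost everywhere on the vertical segment over $x$ outside $Z$. Consequently
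\[
\int_{-\ell}^\ell|c||y|\,dy\le\tfrac12\xi^2+\ell h,\qquad |\xi|\le C(|m|+h).
\]
As $h^2\le2\ell h$, we obtain $\int_{-\ell}^\ell|c||y|\,dy\le C(m^2+\ell h)$. In view of \eqref{bad}, estimate \eqref{local} will follow from
\begin{equation}\label{bm}
\|bm\|^2_{L^2(S)}\le C\ell\,\|G\|_B^2,
\end{equation}
because $|b|\ge\beta/2$ on $S$ and $\ell=T\beta$.

\smallskip
\emph{Step 3: use of incompressibility.} The difference of the Eulerian velocities of $\psi$ and $\phi$ is $e\circ\psi_t^{-1}+c_tw$. By (F1), every Lipschitz function $\zeta$ that vanishes outside $B$ satisfies
\[
\Big|\int_Bc\,d\zeta(W_t)\,j\,dx\,dy\Big|\le C\int_BG\,|d\zeta|\,dx\,dy .
\]
Take $\zeta=\theta(x)\Theta(y)$, where $\theta$ is Lipschitz and vanishes at the ends of $S$. We have $W_t=b\,\partial_x+O(|y|)$, and $|c||y|\le CG$ by \eqref{cG}. Therefore
\[
\Big|\int_Sbm\,\theta'\,dx\Big|\le C\int_BG\Big(|\theta'|+\frac{|\theta|}\ell\Big)dx\,dy\le C\ell^{1/2}\|G\|_B\|\theta'\|_{L^2(S)},
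\]
where the last step uses the Poincar\'e inequality on $S$. Let $\lambda$ be the mean of $bm$ over $S$. Choosing $\theta'=bm-\lambda$ gives
\begin{equation}\label{osc}
\|bm-\lambda\|_{L^2(S)}\le C\ell^{1/2}\|G\|_B .
\end{equation}

To bound $\lambda$, take $\zeta=b(x)\Theta(x-x_0)\Theta(y)$, extended by zero. Its Lipschitz constant is at most $C/T$. We have
\[
\int_Sbm\,\Theta(x-x_0)\,dx=\int_Bc\,\zeta\,j\,dx\,dy=\int_{D^+}\big(\zeta(H_t^{-1}\psi_t(a))-\zeta(H_t^{-1}\phi_t(a))\big)\,\mu .
\]
The last integrand vanishes unless one of the two points lies in $B$. By \eqref{maximal} it is at most $Cg(t,a)$ in absolute value. So the integral is bounded by $C\int_BG\le C\ell\|G\|_B$. Since $\int_S\Theta(x-x_0)\,dx=\ell$, this and \eqref{osc} give $|\lambda|\le C\|G\|_B$. Together with \eqref{osc}, this proves \eqref{bm}.
\end{proof}

\begin{theorem}\label{thm:2d}
Let $n=2$. For every solution of \eqref{euler} there is $T_0>0$ such that
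\[
\A(\psi)\ge\A(\phi)+\tfrac14E
\]
whenever $|J|\le T_0$ and $\psi$ has the same endpoints as $\phi|_J$. Thus $\phi$ is locally shortest, and $\phi|_J$ is the unique minimizer of the action. Conversely, the velocity of any smooth locally shortest path of constant speed solves \eqref{euler}.
\end{theorem}

\begin{proof}
Propositions \ref{prop:action} and \ref{prop:key} give $\A(\psi)-\A(\phi)=(\frac12+O(T))E$, which proves the inequality.

For the converse, compose the path with the flows $\exp(sv_t)$ of smooth divergence-free fields $v_t$ that vanish outside a short time interval. The first variation of $\A$ at $s=0$ is zero. Hence at each time the acceleration $\partial_tu^\pm+\nabla_{u^\pm}u^\pm$ is orthogonal to all smooth divergence-free fields. Now (F1) and (F2) give \eqref{euler}.
\end{proof}

\section{Shortcuts in higher dimensions}

\subsection{The cross-section of a blade}

We first construct a planar motion in which the upper phase penetrates the lower one. For a small parameter $\alpha$, the penetration is of order $\alpha$, while the kinetic energy of the lower phase is only of order $\alpha^2$. Let $(z,y)$ be coordinates on $\R^2$, and let $\Pi^\pm=\{\pm y\ge0\}$.

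\begin{lemma}\label{lem:cell}
For every small $\alpha>0$ there are area-preserving embeddings $\Lambda_s^\pm\colon\Pi^\pm\to\R^2$, smooth in $s\in[0,1]$, with $\Lambda^\pm_0=\id$, whose images are the two sides of a smooth curve, and such that:
\begin{enumerate}
\item $\Lambda_s^+$ and $\Lambda_s^-$ are the identity outside fixed compact subsets of $(-1,1)\times[0,3\alpha)$ and $(-1,1)\times(-6,0]$, respectively, and they map these subsets into $(-1,1)\times(-6,3\alpha)$;
\item $\int_{\Pi^-}|\partial_s\Lambda_s^-|^2\le C\alpha^2$, with $C$ independent of $\alpha$ and $s$;
\item the integral of $|y|$ over the symmetric difference of $\Pi^-$ and $\Lambda_1^-(\Pi^-)$ is at least $\alpha/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth function $0\le k\le1$ with compact support in $(-1,1)$, equal to $1$ on $[-\frac14,\frac14]$, and with integral $1$. Put
\[
k_\lambda(z):=\lambda^{-1}k(z/\lambda),\qquad S_\lambda(z):=\int_{-\infty}^z(k_\lambda-k).
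\]
For small $\lambda$ the function $S_\lambda$ has compact support in $(-1,1)$, and $|S_\lambda|\le1$. Take $\lambda=\alpha^2$. We move the lower phase in two stages, each of unit duration.

The first stage opens a narrow slit. Let $\omega(y)$ be a smooth function equal to $1$ for $y\ge-4$ and to $0$ for $y\le-5$. Use the divergence-free field
\[
Y_1=16\lambda\,\big(S_{4\lambda}(z)\,\omega'(y)\,\partial_z-S_{4\lambda}'(z)\,\omega(y)\,\partial_y\big).
\]
It moves the line $y=0$ to the graph $y=-h(z)$, where $h=16\lambda(k_{4\lambda}-k)$. Here $-16\lambda\le h\le4$, and $h\ge3$ for $|z|\le\lambda$. The integral of $|Y_1|^2$ over $\{y\le1\}$ is $O(\lambda)=O(\alpha^2)$.

The second stage widens the slit. Let $F(y)$ be smooth and nondecreasing, equal to $0$ for $y\le-2$ and to $1$ for $y\ge-1$. Use the field
\[
Y_2=\alpha\,\big(S_\lambda(z)F'(y)\,\partial_z+k(z)F(y)\,\partial_y\big),\qquad \Div Y_2=\alpha\,k_\lambda(z)F'(y).
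\]
Since $\pm S_\lambda(\pm\lambda)>0$, particles with $|z|\ge\lambda$ keep this property. The lower particles with $|z|<\lambda$ have $y\le-3$ and do not move. So the lower phase never meets the set where $\Div Y_2\ne0$, and its motion preserves area. We have $|Y_2|\le C\alpha$, and the curve stays below the level $16\lambda+\alpha<2\alpha$.

Concatenate the two stages, using fixed time changes that are flat at their ends, to obtain $\Lambda_s^-$. Property 2 follows from the bounds on $Y_1$ and $Y_2$.

At any moment, the integral of $|y|$ over the symmetric difference equals the total change in height of the lower particles. In particular, this total is nonnegative after the first stage. During the second stage no particle descends. The lower particles that begin this stage in $\{4\lambda\le|z|\le\frac14,\ -1\le y\le0\}$ have area at least $\frac14$, and they rise by $\alpha$. This proves property 3.

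The lower region is simply connected, so its velocity has a stream function. It can be normalized to vanish for $|z|$ close to $1$ or larger. Extend its restriction to the curve to a function on $\R^2$, smooth in $s$ and compactly supported in $(-1,1)\times(-6,3\alpha)$. The corresponding Hamiltonian field has the same normal component on the curve as the lower velocity. Let $\Lambda^+_s$ be its flow restricted to $\Pi^+$. Then property 1 holds as well.
\end{proof}

\subsection{The criterion for minimality}

\begin{theorem}\label{thm:3d}
Let $n\ge3$.
\begin{enumerate}
\item If $\sigma\ge0$ everywhere, then $\phi$ is locally shortest, and on short intervals it is the unique minimizer of the action.
\item If $\sigma<0$ at some point of $\Gamma_{t_*}$ and $t_*\in J$, then there are piecewise smooth paths $\psi$ with the same endpoints as $\phi|_J$, arbitrarily close to it in the uniform norm, such that $\A(\psi)<\A(\phi)$.
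\end{enumerate}
\end{theorem}

\begin{proof}
The first statement follows from Proposition \ref{prop:action} and Lemma \ref{lem:concave}. For the second, Proposition \ref{prop:action} gives
\begin{equation}\label{upper}
\A(\psi)-\A(\phi)\le CE+R,
\end{equation}
so we need a path for which $-R$ is much larger than $E$. By continuity we may assume that $t_*$ is interior to $J$. Shift time so that $t_*=0$, and let $q$ be a point of the sheet at that time with $\sigma(q)<0$. By Lemma \ref{lem:kink}, $w(q)\neq0$.

\smallskip
\emph{Step 1: coordinates.} Near $q$ choose functions $x=(x_1,\dots,x_{n-1})$ that restrict to coordinates on the sheet, and transport them by the flow of the extended field $u^-$. At each time define $y$ by requiring that $y=0$ on $\Gamma_t$, that $y>0$ in $D_t^+$, and that the volume element be $dx\,dy$. The motion of the lower phase $D_t^-$ preserves $x$, the volume and the sheet, so it preserves $y$. Thus in these moving coordinates the extended field $u^-$ corresponds to a velocity that vanishes for $y\le0$ and is $O(|y|)$ elsewhere.

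Let $U=(U_x,U_y)$ be the velocity corresponding to the extended field $u^+$. It is divergence-free for $y\ge0$, and $U_y=0$ at $y=0$. Since $w(q)\ne0$, the upper particle passing through $q$ traces a regular curve in the coordinates $x$. We choose $x$ so that this curve is $\gamma(t)=(t,0,\dots,0)$. Then $U(t,\gamma(t),0)=(\dot\gamma,0)$.

Fix $\tau>0$ and a coordinate neighborhood so small that $[-\tau,3\tau]\subset J$, that the neighborhood contains the points $(\gamma(t),0)$ for $|t|\le\tau$, and that in it
\begin{equation}\label{valley}
\partial_y(p^+-p^-)\ge\kappa>0\qquad(|t|\le\tau).
\end{equation}
This is possible because $\sigma(q)<0$.

We shall first choose $\alpha$ small and then $r$ small depending on $\alpha$. Put
\[
\rho:=r^2/\sqrt\alpha,\qquad B_t:=\{|x-\gamma(t)|_\infty\le r,\ 0\le y\le3\alpha\rho\}.
\]
We may assume that $\rho\le r\le\tau$. Below, constants may depend on $\tau$ and on the coordinates, but not on $\alpha$ or $r$.

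\smallskip
\emph{Step 2: a rigidly moving layer.} We modify the upper flow so that it translates the box $B_t$. Let $\chi$ be a cutoff function on $\{y\ge0\}$, equal to $1$ on $B_t$ and supported in the box of twice the size, with $|\partial_x\chi|\le C/r$ and $|\partial_y\chi|\le C/(\alpha\rho)$. For $|t|\le\tau$ put
\[
\Phi:=\chi\int_0^y(\dot\gamma-U_x)\,dy',\qquad V:=(\partial_y\Phi,\,-\Div_x\Phi).
\]
The field $V$ is divergence-free and tangent to the sheet, and $U+V=(\dot\gamma,0)$ on $B_t$. On the support of $\chi$ we have $|\dot\gamma-U_x|\le Cr$. Hence $|V|\le Cr$, and the support of $V$ has volume at most $C\alpha\rho\,r^{n-1}$.

Starting at time $-\tau$, let the upper phase move with velocity $u^++V$. Its flow is $\phi_t^+\circ K_t$, where the $K_t$ are volume-preserving diffeomorphisms of $\overline{D^+}$ and $K_{-\tau}=\id$. Put $K_t:=K_{2\tau-t}$ for $t\in[\tau,3\tau]$, and $K_t:=\id$ outside $[-\tau,3\tau]$. The path
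\[
\hat\phi_t:=(\phi_t^+\circ K_t,\ \phi_t^-)
\]
has the same sheets and endpoints as $\phi$. For $t\in(\tau,3\tau)$ its velocity differs from $u^+$ by the push-forward of $-V_{2\tau-t}$ under $\phi_t^+\circ(\phi^+_{2\tau-t})^{-1}$. So at all times the deviation $e$ of $\hat\phi$ is $O(r)$ and is supported on a volume $O(\alpha\rho\,r^{n-1})$.

\smallskip
\emph{Step 3: insertion of blades.} Write $z=x_2$ and $x'=(x_1,x_3,\dots,x_{n-1})$. This is where we use $n\ge3$. Place $N=\lfloor r/\rho\rfloor$ disjoint intervals of length $2\rho$ in $\{|z|\le r\}$. Let $\tilde\Lambda_s^\pm$ act on the $(z,y)$ half-planes by a copy of $\Lambda_s^\pm$, dilated by $\rho$, over each interval, and by the identity elsewhere.

Fix a smooth function $0\le\theta\le1$ with compact support in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Define
\[
s(t,x'):=\theta\Big(\frac t\tau\Big)\,\theta\Big(\frac{x_1-t}r\Big)\prod_{i=3}^{n-1}\theta\Big(\frac{x_i}r\Big),\qquad
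L_t^\pm(x',z,y):=\big(x',\tilde\Lambda^\pm_{s(t,x')}(z,y)\big).
\]
Extended by the identity, the maps $L_t^\pm$ are volume-preserving diffeomorphisms from $\overline{D_t^\pm}$ onto the two sides of a common hypersurface. They are the identity for $|t|\ge\tau$. So $\psi_t^\pm:=L_t^\pm\circ\hat\phi_t^\pm$ is a piecewise smooth path in the source fiber with the same endpoints as $\phi$. Its uniform distance from $\phi$ is $O(r)$.

\smallskip
\emph{Step 4: cost and gain.} The map $L_t^+$ affects only the particles that $\hat\phi$ carries in $B_t$. Since $(\partial_t+\partial_{x_1})s=O(1)$, their coordinate velocity under $\psi$ is
\[
(\dot\gamma,0)+O\big(\rho\sup|\partial_s\Lambda_s^+|\big).
\]
For fixed $\alpha$ and small $r$, the error term is at most $r$. These particles stay within $Cr$ of $(\gamma(t),0)$, where $U=(\dot\gamma,0)+O(r)$. So $|e|\le Cr$ for them as well. By Step 2, the whole upper phase contributes at most $C\alpha\rho\,r^{n+1}$ to $E$.

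The lower particles have coordinate velocity $\partial_ts\cdot\partial_s\tilde\Lambda_s^-$, where $|\partial_ts|\le C/r$. By property 2 of Lemma \ref{lem:cell}, the integral of its square is at most
\[
C\,r^{n-2}\cdot N\cdot r^{-2}\cdot\rho^4\alpha^2\le C\alpha^2\rho^3r^{n-3}.
\]
The coordinate velocity of the extended field $u^-$ is nonzero only at those lower particles that have risen above $y=0$. There it is $O(\rho)$, on a volume $O(\rho\,r^{n-1})$. Altogether,
\[
E\le C\big(\alpha\rho\,r^{n+1}+\alpha^2\rho^3r^{n-3}+\rho^3r^{n-1}\big)\le C\alpha^{3/2}\rho^2r^{n-1}.
\]
Here we used $r^2=\sqrt\alpha\,\rho$ and took $r$ so small that $\rho\le\alpha^{3/2}$.

On the other hand, \eqref{valley} gives $c_t(p^+-p^-)\le-\kappa|c_t||y|$. For $|t|\le\tau/2$ we have $s=1$ on a cube of side $r$ in the variables $x'$. Property 3 of Lemma \ref{lem:cell} then yields
\[
R\le-\kappa\,\tau\,r^{n-2}\,N\rho^3\,\frac\alpha4\le-\frac{\kappa\tau}8\,\alpha\rho^2r^{n-1}.
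\]
By \eqref{upper},
\[
\A(\psi)-\A(\phi)\le\Big(C\sqrt\alpha-\frac{\kappa\tau}8\Big)\alpha\rho^2r^{n-1}.
\]
This is negative when $\alpha$ is small and $r$ is sufficiently small depending on $\alpha$.
\end{proof}

\section{Pure vortex sheets and generalized flows}

\subsection{Shortest paths in the space of sheets}

\begin{theorem}\label{thm:base}
Let $\Gamma_t$ be the geodesic of $\VS(M)$ given by a pure solution.
\begin{enumerate}
\item If $n=2$, or if $\sigma\ge0$ everywhere, then $\Gamma_t$ is locally shortest in $\VS(M)$.
\item If $n\ge3$ and $\sigma<0$ at some point of $\Gamma_{t_*}$, then no segment whose time interval contains $t_*$ is shortest.
\item If $\Ric\ge0$, then at each time either $\sigma<0$ somewhere on the sheet, or the fluid velocity is a parallel vector field on $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Take a piecewise smooth curve in $\VS(M)$ from $\Gamma_{t_0}$ to $\Gamma_{t_1}$. By (F3), its horizontal lift starting at $\phi_{t_0}$ is a comparison path $\psi$ with the same action. The path $\phi$ is horizontal too. The second part of Proposition \ref{prop:action} gives $\A(\psi)-\A(\phi)=\frac12E+R$. For small $T$ this is at least $\frac14E$, by Proposition \ref{prop:key} or by Lemma \ref{lem:concave}.

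2. Project the path constructed in Theorem \ref{thm:3d} to $\VS(M)$. By (F3) the projection does not increase its action, and it preserves the action of $\phi$.

3. Take the divergence of the Euler equations. Since $\nabla u^\pm$ is symmetric, $\Delta p^\pm=-|\nabla u^\pm|^2-\Ric(u^\pm,u^\pm)$ in $D_t^\pm$. Stokes' formula gives
\[
\int_{\Gamma_t}\sigma=-\sum_\pm\int_{D_t^\pm}\big(|\nabla u^\pm|^2+\Ric(u^\pm,u^\pm)\big)\,\mu .
\]
If $\sigma\ge0$ on $\Gamma_t$, then $u^\pm$ are parallel, so $|w|$ is constant on each component of $\Gamma_t$. On the sheet $w$ is the tangential gradient of $f^+-f^-$, so it has a zero on each component. Hence $w=0$ on $\Gamma_t$, and $u^\pm$ form a single parallel field on $M$.
\end{proof}

\subsection{Comparison with generalized flows}

Following \cite{Br89}, a \emph{generalized flow} with the same endpoints as $\phi|_J$ is a measure $\pi$ on the space of $H^1$ paths $\gamma\colon J\to M$ with two properties. For each $t$, the image of $\pi$ under $\gamma\mapsto\gamma(t)$ is $\mu$. The image of $\pi$ under $\gamma\mapsto(\gamma(t_0),\gamma(t_1))$ is $(\phi_{t_0},\phi_{t_1})_*\mu$. The action of $\pi$ is $\frac12\int\!\int_J|\dot\gamma|^2\,dt\,d\pi$.

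\begin{theorem}\label{thm:gen}
Let $n\ge2$. If $\sigma\ge0$ everywhere, then $\phi$ minimizes the action among generalized flows on all sufficiently short intervals. If $\sigma<0$ at some point of $\Gamma_{t_*}$, then on every interval $J\ni t_*$ some generalized flow with the same endpoints has smaller action. In the latter case, if $n=2$ and $J$ is short, the generalized least action is strictly smaller than the least action in $\DSDiff(M)$.
\end{theorem}

\begin{proof}
For $\pi$-almost every path $\gamma$ there is a unique label $a$ whose trajectory $\phi_t(a)$ has the same endpoints, and $a$ is distributed according to $\mu$. Identity \eqref{pathwise} holds with $\gamma$ in place of $\psi$ and with $\eta=\gamma-\phi(a)$. If $\sigma\ge0$, then \eqref{concave} shows that its right-hand side is at least
\[
\int_J\Big(\frac12|\dot\eta|^2-C|\eta|^2+p(t,\gamma(t))-p(t,\phi_t(a))\Big)dt .
\]
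The pressure terms cancel after integration against $\pi$. The rest is nonnegative for small $T$, by the Poincar\'e inequality on $J$.

Suppose now that $\sigma<0$ somewhere on $\Gamma_{t_*}$. Regard the solution as a solution on $M\times S^1$ that neither depends on nor moves the circle coordinate, where the circle has length one. It has the same action and the same kink, and $\dim(M\times S^1)\ge3$. Theorem \ref{thm:3d} gives a path with the same endpoints and smaller action. Project its particle trajectories to $M$. The result is a generalized flow with the endpoints of $\phi|_J$, and the projection does not increase the action.

Finally, for $n=2$ and short $J$ the least action in $\DSDiff(M)$ equals $\A(\phi)$ by Theorem \ref{thm:2d}. This gives the last statement.
\end{proof}

\end{document}
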